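\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{notation}[theo]{Notation}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\title{A short proof of Voisin's theorem on the Chow groups of general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $X$ be a smooth complex projective variety with trivial Chow groups. Assuming a consequence of the Lefschetz standard conjecture, Voisin proved that if the vanishing cohomology of a very general complete intersection of very ample hypersurfaces in $X$ is supported in codimension $c$, then every smooth member of the family has trivial Chow groups in dimension $<c$. We give a short proof of the full statement. The analysis of the Leray spectral sequence is replaced by an elementary fact: a relative correspondence which is homologous to zero on the fibres has a power which is homologous to zero on the total space.
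\end{abstract}

\section{Introduction}

We work over $\mathbb{C}$. Cycles, Chow groups and Betti cohomology have rational coefficients, and $[Z]$ is the cohomology class of a cycle $Z$.

Let $M$ be smooth and projective. A subspace of $H^k(M)$ is \emph{supported in codimension $c$} if it restricts to zero outside a closed algebraic subset of codimension $\geq c$. Its elements then have no Hodge component of type $(p,q)$ with $p<c$. The generalized Hodge conjecture \cite{grothendieck} is the converse statement for sub-Hodge structures. The generalized Bloch conjecture predicts that if $H^{p,q}(M)=0$ whenever $p\neq q$ and $p<c$, then the cycle class map is injective on $CH_i(M)$ for $i<c$. One says that $M$ has \emph{trivial Chow groups} if this map is injective for all $i$.

The decomposition of the diagonal \cite{BS,paranjape,laterveer} leads from information on Chow groups to information on the support of cohomology. For complete intersections, Voisin \cite{V1} went in the opposite direction, under the following hypothesis.

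\begin{conj}\label{conj}
Let $M$ be a smooth quasi-projective variety, $Y\subset M$ a closed algebraic subset, and $Z$ a cycle of codimension $m$ on $M$. If $[Z]$ restricts to zero on $M\setminus Y$, then $Z$ is homologous on $M$ to a cycle of codimension $m$ supported on $Y$.
\end{conj}

For a smooth complete intersection $j:X_b\hookrightarrow X$ of dimension $m$, let $H^m(X_b)_{van}$ be the kernel of $j_*$ on $H^m(X_b)$. Our purpose is to give a simpler proof of the main theorem of \cite{V1}.

\begin{theo}[Voisin]\label{main}
Let $X$ be a smooth connected projective variety of dimension $n$ with trivial Chow groups, and let $L_1,\ldots,L_r$, $1\leq r\leq n$, be very ample line bundles on $X$. Put $m=n-r$, and assume Conjecture \ref{conj} in codimension $m$. Suppose that $H^m(X_b)_{van}$ is supported in codimension $c$ for the very general complete intersection $X_b$ of members of $|L_1|,\ldots,|L_r|$.

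Then for every smooth complete intersection $X_b$ of this type and every $i<c$, the cycle class map is injective on $CH_i(X_b)$ and on $CH^i(X_b)$.
\end{theo}

The statement in \cite{V1} is printed with primitive cohomology and $CH^i$, while its proof concerns vanishing cohomology and $CH_i$. Vanishing classes are primitive, so Theorem \ref{main} covers both readings. Taking $X=\mathbb{P}^n$ gives:

\begin{coro}
Under Conjecture \ref{conj}, the generalized Bloch conjecture for smooth complete intersections in $\mathbb{P}^n$ follows from the generalized Hodge conjecture for them.
\end{coro}

Let us recall the earlier proofs. Write $\cX\to B$ for the universal smooth complete intersection. Voisin corrects the relative diagonal to obtain a cycle $R$ on $\cX\times_B\cX$ which is homologous to zero on each fibre. The difficulty is to deduce a rational equivalence. In \cite[Lemmas 2.11, 2.12]{V1}, she uses Deligne's degeneration theorem and the K\"unneth decomposition of the Leray graded pieces to write $[R]$ as a sum of error terms, and then shows that these terms are algebraic and come from the ambient space. The Chow groups of $\cX\times_B\cX$ are then controlled through a blow-up and projective bundles. The sequel \cite{V2} avoids the spectral sequence by reading off the coefficient of the diagonal in $R$ from its action on $H^m(X_b)_{van}$; see also \cite{LNP} and \cite[Proposition 2.14]{GM}. These later arguments require $H^m(X_b)_{van}\neq0$. They do not give Theorem \ref{main} when this group is zero, in which case the theorem asserts that all Chow groups of $X_b$ are trivial.

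We do not compute $[R]$ at all. As $R$ acts as the identity on the groups which are to vanish, we may replace it by a power for the composition of correspondences. A high enough power is homologous to zero on the total space, simply because $B$ has finite dimension (Lemma \ref{nilp}). There are thus no error terms, no spectral sequence and no distinction of cases. The other two steps are also shortened. We spread out cycles over a base which is proper over $B$, so that special fibres need no separate specialization argument (Lemma \ref{spread}). We control the Chow group of $\cX\times_B\cX$ with a single vector bundle (Lemma \ref{inj}).

The use of $\cX\times_B\cX$ and the averaging of cycles over a multisection are Voisin's ideas \cite{V1}. That nilpotence suffices for the conclusion is used in \cite{V3}, where it is obtained from algebraic equivalence, after the Leray analysis. Removing the diagonal instead of blowing it up follows \cite[Proposition 5.2]{FLV} and \cite{GM}. The proof of Lemma \ref{nilp} is the classical cup-length argument of Lusternik--Schnirelmann theory. Analogous nilpotence statements, with a Galois group in place of $B$, appear in \cite{RS,diaz}.

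Section \ref{sec1} contains two remarks on Conjecture \ref{conj}. Theorem \ref{main} is proved in Section \ref{sec2}, without assuming any result of \cite{V1} or its sequels. Section \ref{sec3} gives the variant with a group action.

\section{Remarks on Conjecture \ref{conj}}\label{sec1}

Besides one direct application to a fibre, we use the conjecture through the following consequence (cf.\ \cite[Lemma 2.1]{V1}).

\begin{lemm}\label{open}
Assume Conjecture \ref{conj} in codimension $m$. Let $U$ be a Zariski open subset of a smooth quasi-projective variety $M$. If the cycle class map is injective on $CH^m(M)$, it is injective on $CH^m(U)$.
\end{lemm}
{\bf Proof.} Let $Z$ be homologous to zero on $U$. By the conjecture, its closure $\overline Z$ is homologous to a cycle $Z'$ supported on $M\setminus U$. Hence $\overline Z=Z'$ in $CH^m(M)$, and restriction to $U$ gives $Z=0$.
\cqfd

\begin{rema}{\rm
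It is enough to assume Conjecture \ref{conj} for projective varieties. Given $M$, $Y$ and $Z$, take a smooth projective completion $\overline M$, apply the conjecture to $\overline Z$ and $Y\cup(\overline M\setminus M)$, and restrict to $M$.}
\end{rema}

\section{Proof of Theorem \ref{main}}\label{sec2}

\subsection{Generalities on relative correspondences}

In this subsection, $B$ is any smooth connected quasi-projective variety, and $\cX\to B$ is any smooth projective morphism of relative dimension $m$, with fibres $X_b$. We put $P=\cX\times_B\cX$.

For any scheme $T$ of finite type over $B$ and any $b\in B$, there is a Gysin map $b^!:CH_{k+\dim B}(T)\to CH_k(T_b)$. It commutes with proper push-forward and flat pull-back, and with intersection products if $T$ is smooth over $B$ \cite[\S10.1]{fulton}. For $R\in CH^m(P)$ we write $R_b=b^!R\in CH^m(X_b\times X_b)$. This correspondence acts on cycles of $X_b$ by
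$$R_{b*}z=pr_{2*}(pr_1^*z\cdot R_b),\qquad R_b^*z=pr_{1*}(pr_2^*z\cdot R_b).$$

Let $E$ be the fibre product over $B$ of $N+1$ copies of $\cX$, numbered from $0$ to $N$, with projections $p_{k,l}:E\to P$. We define
$$R^{\circ N}=(p_{0,N})_*\bigl(p_{0,1}^*R\cdot p_{1,2}^*R\cdots p_{N-1,N}^*R\bigr)\in CH^m(P).$$
Then $(R^{\circ N})_b$ is the $N$-fold composite of $R_b$ with itself.

\begin{lemm}\label{nilp}
Let $R\in CH^m(P)$ satisfy $[R_b]=0$ for all $b\in B$, and let $N=2\dim B+1$. Then $[R^{\circ N}]=0$ in $H^{2m}(P)$.
\end{lemm}
{\bf Proof.} The manifold $B$ has real dimension $N-1$. It is therefore covered by $N$ open sets $U_1,\ldots,U_N$, each a disjoint union of contractible open sets. Indeed, triangulate $B$, and take for $U_k$ the union of the open stars, in the barycentric subdivision, of the barycentres of the $(k-1)$-simplices.

The class $\alpha_k=p_{k-1,k}^*[R]$ vanishes on the fibres of $E\to B$. By Ehresmann's theorem this map is a fibre bundle, so it is trivial over each component of $U_k$. Thus $\alpha_k$ vanishes on the inverse image $E_k$ of $U_k$, and lifts to $H^*(E,E_k)$. The product $\alpha_1\cdots\alpha_N$ then lifts to
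$$H^*(E,E_1\cup\cdots\cup E_N)=H^*(E,E)=0.$$
Its push-forward $[R^{\circ N}]$ is therefore zero.
\cqfd

We consider the following condition on a cycle $\Pi\in CH^m(P)$.

\medskip
\noindent $(*)$\quad {\it For very general $b\in B$, there is a closed algebraic subset $Y_b\subset X_b$ of dimension $\leq m-c$ such that $[\Pi_b]$ vanishes on $(X_b\setminus Y_b)\times X_b$.}
\medskip

\noindent The next lemma is a form of \cite[Proposition 2.7]{V1} which controls the support on every fibre.

\begin{lemm}\label{spread}
Assume Conjecture \ref{conj} in codimension $m$, and let $\Pi$ satisfy $(*)$. There is $\cZ\in CH^m(P)$ such that, for every $b\in B$, we have $[\cZ_b]=[\Pi_b]$, and $\cZ_b$ is represented by a cycle supported on $Y\times X_b$ for some closed $Y\subset X_b$ of dimension $\leq m-c$.
\end{lemm}
{\bf Proof.} Consider all tuples $(b,Y,W_1,\ldots,W_s)$, where $Y\subset X_b$ is a closed subscheme of dimension $\leq m-c$ and the $W_l$ are $m$-dimensional closed subschemes of $Y\times X_b$. By the theory of Hilbert schemes, they are the members of countably many flat families, whose bases $T$ are irreducible varieties, projective over $B$. Choose a point $b_0$ as in $(*)$, outside the image of every $T$ which does not map onto $B$.

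The conjecture gives subvarieties $W_l\subset Y_{b_0}\times X_{b_0}$ and numbers $a_l\in\Q$ with $[\Pi_{b_0}]=\sum_l a_l[W_l]$. By the choice of $b_0$, the resulting tuple belongs to a family $(Y_t,W_{1,t},\ldots,W_{s,t})_{t\in T}$ whose base maps onto $B$. The $W_{l,t}$ are flat limits of varieties of dimension $m$, so they have pure dimension $m$. Put $Z_t=\sum_l a_lW_{l,t}$. Cycle classes are locally constant in flat families and $T$ is connected, so
\begin{equation}\label{class}
[Z_t]=[\Pi_b]\quad\mbox{whenever $t\in T$ lies over $b\in B$.}
\end{equation}

Now replace $T$ by the closure of a closed point of its generic fibre over $B$. Then $T\to B$ is projective and generically finite, of some degree $d>0$. Let $\cW_l\subset T\times_BP$ be the total space of the $W_{l,t}$, with its flat projection $g_l$ to $T$ and its proper projection $f_l$ to $P$. Define
$$\cZ=\frac1d\sum_l a_l\,f_{l*}\,g_l^*(T)\in CH^m(P).$$
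Let $b$ be any point of $B$. Whatever the dimension of the fibre $T_b$, the class $b^!(T)$ is that of a $0$-cycle $\sum_t n_t\,t$ on $T_b$. Its degree is $d$, since $T$ pushes forward to $dB$. As $b^!$ commutes with $f_{l*}$ and $g_l^*$, we get
$$\cZ_b=\frac1d\sum_t n_tZ_t .$$
This cycle has class $[\Pi_b]$ by (\ref{class}). It is supported on $Y\times X_b$, where $Y$ is the union of the finitely many $Y_t$ with $n_t\neq0$.
\cqfd

\begin{prop}\label{general}
Assume Conjecture \ref{conj} in codimension $m$, and suppose that the cycle class map is injective on $CH^m(P)$. Let $\Pi$ satisfy $(*)$. Then for all $b\in B$ and $i<c$, the map $\Pi_{b*}$ is nilpotent on $CH_i(X_b)$, and $\Pi_b^*$ is nilpotent on $CH^i(X_b)$.
\end{prop}
{\bf Proof.} Let $R=\Pi-\cZ$, with $\cZ$ as in Lemma \ref{spread}. By Lemma \ref{nilp}, some $R^{\circ N}$ is homologous to zero, hence zero in $CH^m(P)$. So every $R_b$ is nilpotent.

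It remains to see that $\cZ_b$ acts as zero. It is supported on $Y\times X_b$ with $\dim Y<m-i$. By Chow's moving lemma, any $z\in CH_i(X_b)$ has a representative disjoint from $Y$, so $\cZ_{b*}z=0$. For $z\in CH^i(X_b)$, the cycle $\cZ_b^*z$ has dimension $m-i$ and is supported on $Y$, so it is zero too.
\cqfd

\subsection{Proof of Theorem \ref{main}}

The theorem is obvious for $m=0$, so we assume $m\geq1$.

\begin{notation}{\rm
Let $V=\bigoplus_kH^0(X,L_k)$, viewed as an affine space, and let $X_b\subset X$ be the zero scheme of $b\in V$. Let $B\subset V$ be the open set where $X_b$ is smooth of dimension $m$, and $\cX\to B$ the universal family. As before $P=\cX\times_B\cX$. We denote by $\cD\subset P$ the relative diagonal, which is irreducible of codimension $m$. The letter $q$ denotes the projection to $X\times X$ from any subvariety of $V\times X\times X$.}
\end{notation}

We need two classical facts. First, as $X$ has trivial Chow groups, its diagonal is rationally equivalent to a sum of products of cycles (\cite{paranjape,laterveer}, \cite[Theorem 10.29]{book}). The same then holds for the diagonal of $X\times X$. Letting it act on cycles and on cohomology shows that the cycle class map is an isomorphism
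\begin{equation}\label{square}
CH^*(X\times X)\cong H^*(X\times X).
\end{equation}
Second, for $b\in B$ there is an orthogonal decomposition
\begin{equation}\label{lef}
H^*(X_b)=j^*H^*(X)\oplus H^m(X_b)_{van}.
\end{equation}
Indeed, by the weak and hard Lefschetz theorems, $j^*H^*(X)$ contains all classes of degree $\neq m$. Its orthogonal is thus $H^m(X_b)_{van}$, and is a sub-Hodge structure of the primitive cohomology. The intersection form is nondegenerate on it by the Hodge--Riemann relations.

\begin{lemm}\label{inj}
Assume Conjecture \ref{conj} in codimension $m$. Then the cycle class map is injective on $CH^m(P)$.
\end{lemm}
{\bf Proof.} Consider the following open subscheme of the incidence scheme:
$$S=\{(b,x,y)\in V\times X\times X\ :\ x,y\in X_b,\ \mbox{and}\ (b\in B\ \mbox{or}\ x\neq y)\}.$$
Since each $L_k$ separates points, the open set $S\setminus\cD=\{x\neq y\}$ is a vector bundle over $(X\times X)\setminus\Delta_X$. So $S$ is smooth, being covered by the smooth open sets $S\setminus\cD$ and $P$. By Lemma \ref{open}, it suffices to prove injectivity on $CH^m(S)$.

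By localization and homotopy invariance \cite[Propositions 1.8, 1.9]{fulton}, any $\xi\in CH^m(S)$ can be written
$$\xi=a\cD+q^*\gamma,\qquad a\in\Q,\quad \gamma\in CH^m(X\times X).$$
Suppose $[\xi]=0$. Restricting to the vector bundle $S\setminus\cD$, we see that $[\gamma]$ vanishes off $\Delta_X$. As $\Delta_X$ has codimension $n>m$, this gives $[\gamma]=0$, and $\gamma=0$ by (\ref{square}). Restricting now to the fibre over a point $b\in B$, we find $a[\Delta_{X_b}]=0$. Hence $a=0$.
\cqfd

\noindent{\bf Proof of Theorem \ref{main}.} Since (\ref{lef}) is orthogonal, $[\Delta_{X_b}]$ is the sum of an element of $j^*H^*(X)\otimes j^*H^*(X)$ and an element of $H^m(X_b)_{van}\otimes H^m(X_b)_{van}$. By (\ref{square}), the first is the restriction of $[\Gamma]$ for some $\Gamma\in CH^m(X\times X)$. So $\Pi=\cD-q^*\Gamma\in CH^m(P)$ satisfies
\begin{equation}\label{pi}
[\Pi_b]\in H^m(X_b)_{van}\otimes H^m(X_b)_{van}.
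\end{equation}
The vanishing cohomology forms a local system on the connected base $B$, so one $\Gamma$ works for all $b$. By (\ref{pi}) and the hypothesis of the theorem, $\Pi$ satisfies $(*)$. By Lemma \ref{inj}, Proposition \ref{general} applies to it.

Let $b\in B$ and $i<c$, and let $z\in CH_i(X_b)$ be homologous to zero. Then $j_*z=0$, because $X$ has trivial Chow groups. Consequently
\begin{equation}\label{id}
\Pi_{b*}z=z-j^*\Gamma_*j_*z=z.
\end{equation}
As $\Pi_{b*}$ is nilpotent on $CH_i(X_b)$, we conclude that $z=0$. The same argument with $\Pi_b^*$ and $\Gamma^*$ applies to $CH^i(X_b)$.
\cqfd

\begin{rema}{\rm
As in \cite{V1}, Conjecture \ref{conj} is used once on a fibre and once on the total space, both times in codimension $m$. When $H^m(X_b)_{van}\neq0$, the method of \cite{V2} dispenses with the second use.}
\end{rema}

\section{A variant with group action}\label{sec3}

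Proposition \ref{general} makes no assumption on the cohomology of the fibres beyond $(*)$. The equivariant statement \cite[Theorem 3.2]{V1} therefore follows from it directly.

Let a finite group $G$ act on a smooth projective variety $X$ with trivial Chow groups. Let $\cX\subset B\times X$ be a smooth family of $m$-dimensional $G$-stable complete intersections of ample hypersurfaces, over a smooth connected quasi-projective base $B$. For a character $\chi:G\to\{\pm1\}$, a superscript $\chi$ denotes the corresponding eigenspace.

\begin{theo}
Assume Conjecture \ref{conj} in codimension $m$. Suppose that the cycle class map is injective on $CH^m(\cX\times_B\cX)$, and that $H^m(X_b)_{van}^\chi$ is supported in codimension $c$ for very general $b$. Then the cycle class map is injective on $CH_i(X_b)^\chi$ for all $b\in B$ and $i<c$.
\end{theo}
{\bf Proof.} Construct $\Pi$ as above, which only requires ampleness, and put
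$$\Pi^\chi=\frac1{|G|}\sum_{g\in G}\chi(g)\,(g\times\mathrm{id})^*\Pi.$$
By (\ref{pi}), the class $[\Pi^\chi_b]$ lies in $H^m(X_b)_{van}^\chi\otimes H^m(X_b)$. So $\Pi^\chi$ satisfies $(*)$, and $\Pi^\chi_{b*}$ is nilpotent on $CH_i(X_b)$ by Proposition \ref{general}. By (\ref{id}), it fixes every element of $CH_i(X_b)^\chi$ which is homologous to zero. Such an element is therefore zero.
\cqfd

\end{document}
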